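\documentclass[11pt, letterpaper, fleqn]{article}
\usepackage{amsmath, amssymb, amsthm, hyperref, fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\bits}{\{-1, 1\}}
\newcommand{\AND}{\textnormal{AND}}
\newcommand{\MAJ}{\textnormal{MAJ}}
\newcommand{\sr}{\mathrm{sr}}
\newcommand{\UPPcc}{\mathbf{UPP}^{\textnormal{cc}}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}

\title{A Short Proof That Sign-Rank Can Increase Under Intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The unbounded-error communication complexity $\UPPcc(f)$ of a function $f$ is,
up to an additive constant, the logarithm of its sign-rank. Bun, Mande, and
Thaler found a function with $\UPPcc(f) = O(\log n)$ and
$\UPPcc(f \wedge f) = \Theta(\log^2 n)$, and deduced that intersections of two
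majorities have dimension complexity $n^{\Theta(\log n)}$.

We give a short proof of both results. It rests on an elementary observation:
somewhere on a geometric grid, a low-degree bivariate polynomial is dominated
by one of its monomials, and no monomial has the sign pattern of $\AND$. The
other ingredients of the sign-rank lower bound are Forster's theorem,
Hoeffding's inequality, and Parseval's identity. We use no dual witnesses,
pattern matrices, analysis on the sphere, or lower bounds for rational
approximation.
\end{abstract}

\section{Introduction}

In the unbounded-error model of Paturi and Simon~\cite{PS86}, Alice receives
$x$, Bob receives $y$, and they use private randomness to guess $f(x,y)$. Any
positive advantage over a coin toss, on every input, counts as success. We
write $\UPPcc(f)$ for the least number of bits they must exchange.

This quantity is determined by the \emph{sign-rank} $\sr(f)$, the least rank of
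a real matrix $A$ with $A(x,y) f(x,y) > 0$ for all $x$ and $y$. Sign-rank also
matters in learning theory. The \emph{dimension complexity} of a concept class
is the sign-rank of the matrix whose rows are the truth tables of its concepts.
Klivans, O'Donnell, and Servedio~\cite{KOS04} learned intersections of two
majorities in quasipolynomial time by bounding their dimension complexity by
$n^{O(\log n)}$.

\subsection{Our Results}

Let $f \wedge f$ be the $\AND$ of two copies of $f$ on separate inputs. Bun,
Mande, and Thaler~\cite{BMT21} were the first to show that $\UPPcc(f \wedge f)$
need not be $O(\UPPcc(f))$. We give a new proof of their main theorem.

\begin{theorem}[\cite{BMT21}]\label{thm:main}
There is a function $f \colon \bits^n \times \bits^n \to \bits$ with
$\UPPcc(f) = O(\log n)$ and $\UPPcc(f \wedge f) = \Theta(\log^2 n)$.
\end{theorem}

We prove it for $f(x,y) = \MAJ(x_1y_1, \dots, x_ny_n)$. The function
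in~\cite{BMT21} is a pattern matrix of majority. It has a submatrix of our
form, obtained by fixing the selected coordinates, so our lower bound applies
to it too. We also recover the consequence for learning.

\begin{corollary}[\cite{BMT21}]\label{cor:learn}
Intersections of two majorities on $n$ bits have dimension complexity
$n^{\Theta(\log n)}$.
\end{corollary}

Here each majority is taken over a subset of the $n$ variables. The corollary
holds whether or not negated variables are allowed.

\subsection{Our Techniques}

We know of two earlier proofs of Theorem~\ref{thm:main}. The original
one~\cite{BMT21} constructs a smooth dual witness for the rational approximate
degree of majority. A theorem of Sherstov~\cite{She14} converts this into a
smooth dual witness for the threshold degree of $\MAJ \wedge \MAJ$, and the
method of Razborov and Sherstov~\cite{RS10} then gives a sign-rank bound.

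The second is due to Bun and Juvekar~\cite{BJ26}, who recently proved the much
stronger result that the class $\UPPcc$ is not closed under intersection. They
show that intersections of two integer halfspaces in dimension $d$ can have
sign-rank $2^{\Theta(d)}$, which gives Theorem~\ref{thm:main} by padding.
(Their weights are exponential in $d$, so this does not directly give
Corollary~\ref{cor:learn}.) They start from Forster's theorem~\cite{For02},
average over spheres to obtain a function of two variables, bound its
derivatives, and pass to a Taylor polynomial. They then show that a polynomial
with nearly the sign pattern of $\AND$ has small coefficients, by combining
interpolation with lower bounds from the theory of rational
approximation~\cite{New64, She13}. A rounding argument connects the spheres to
a finite matrix.

Our proof has the same outline as that of Bun and Juvekar: apply Forster's
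theorem, average, truncate, and bound the coefficients. Three changes remove
most of the work.

\begin{itemize}
\item We prove the coefficient bound directly, in a few lines. Among the terms
$c_{k\ell}s^kt^\ell$ of the polynomial, choose the one that maximizes
$|c_{k\ell}|\,8^{k^2+\ell^2}$. If its exponents are $(i,j)$, then it outweighs
all the other terms together at the four points $(\pm 64^i, \pm 64^j)$. It is
positive at an even number of these points, whereas $\AND$ is true at exactly
one.

\item We average over correlated Boolean strings. The average is then itself a
polynomial in the two correlations, and Parseval's identity bounds its
coefficients. There are no derivatives to estimate and nothing to round.

\item We move the threshold of each majority off center by fixing about
$n^{2/3}$ coordinates. Forster's theorem gives information about the uniform
distribution, and after the shift this distribution is one of the grid points
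at which we know the sign of the average. This replaces the smoothness
condition of~\cite{BMT21}.
\end{itemize}

These devices have precedents elsewhere. Selecting a weighted maximal term is
the comparison argument of Wiman--Valiron theory (see~\cite{Hay74}).
Razborov~\cite{Raz03} extracted low-degree polynomials from communication
protocols by averaging over a family of distributions. Correlated strings and
an off-center threshold appear in the work of Chakrabarti and
Regev~\cite{CR12} on Gap Hamming Distance.

\section{Preliminaries}

We write $\log$ for the base-2 logarithm and $\langle \cdot,\cdot \rangle$ for
the Euclidean inner product. The value $1$ stands for true and $-1$ for false;
the opposite convention, used in~\cite{BMT21}, gives the same sign-ranks. Thus
$\MAJ(z) = 1$ if and only if $\sum_i z_i \ge 0$. For $x, y \in \bits^n$ and
nonzero reals $s,t$, define
\[
f_n(x,y) = \MAJ(x_1y_1, \dots, x_ny_n),
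\qquad
\sigma(s,t) =
\begin{cases}
1 & \text{if } s > 0 \text{ and } t > 0,\\
-1 & \text{otherwise.}
\end{cases}
\]

We use three standard results. The second also underlies both earlier proofs,
and Appendix~\ref{app} recalls its short proof.

\begin{theorem}[Paturi and Simon~\cite{PS86}]\label{thm:ps}
For finite sets $X, Y$ and any $F \colon X \times Y \to \bits$, we have
$\UPPcc(F) = \log \sr(F) \pm O(1)$.
\end{theorem}

\begin{theorem}[Forster~\cite{For02}]\label{thm:forster}
Let $X, Y$ be finite and let $F \colon X \times Y \to \bits$ have sign-rank
$r$. There are unit vectors $u(x), v(y) \in \R^r$ such that
$A(x,y) = \langle u(x), v(y) \rangle$ satisfies $A(x,y)F(x,y) > 0$ for all
$x,y$, and $\E\,|A(x,y)| \ge 1/r$ for uniformly random $(x,y) \in X \times Y$.
\end{theorem}

\begin{theorem}[Hoeffding~\cite{Hoe63}]\label{thm:hoeffding}
Let $Z$ be a sum of $m$ independent $\pm1$-valued random variables, and let
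$\theta > 0$. Each of the events $Z - \E Z \ge \theta m$ and
$Z - \E Z \le -\theta m$ has probability at most $\exp(-\theta^2 m/2)$.
\end{theorem}

\section{The Sign-Rank of an Intersection of Two Majorities}

The following theorem says that a polynomial with nearly the sign pattern of
$\AND$ on a geometric grid must be small. It is an explicit version of the
coefficient bound in~\cite[Section~1.1]{BJ26}. We prove it from scratch in
Section~\ref{s:poly}.

\begin{theorem}\label{thm:poly}
Let $q(s,t) = \sum_{k+\ell \le d} c_{k\ell}s^kt^\ell$ be a real polynomial, and
let $\theta > 0$ and $\eta \ge 0$. Suppose that
\[
\sigma(s,t)\,q(s,t) \ge -\eta
\qquad \text{for all } s,t \in
\{\pm\theta, \pm 64\,\theta, \pm 64^2\theta, \dots, \pm 64^d\theta\}.
\]
Then $\sum_{k+\ell \le d} |c_{k\ell}|\,\theta^{k+\ell} \le 5\eta$. In
particular, $|q(-\theta,-\theta)| \le 5\eta$.
\end{theorem}

The sign-rank lower bound follows by averaging Forster's matrix $A$.

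\begin{theorem}\label{thm:lower}
For all sufficiently large $n$, we have
$\sr(f_n \wedge f_n) \ge n^{(\log n)/216 - 1}$.
\end{theorem}

\begin{proof}
Set
\[
h = \lceil n^{2/3} \rceil, \qquad m = n-h, \qquad \theta = h/m, \qquad
d = \lfloor (\log n)/36 \rfloor, \qquad \tau = 64^d\theta .
\]
Then $\theta^2 m \ge n^{1/3}$, and $\theta \le \tau \le 2n^{-1/6} \le 1/2$ for
large $n$.

In each copy of $f_n$, fix Alice's last $h$ bits to $1$ and Bob's last $h$ bits
to $-1$. This leaves a submatrix $F$ of $f_n \wedge f_n$, indexed by
$x = (x',x'')$ and $y = (y',y'')$ in $\bits^m \times \bits^m$, with
\[
F(x,y) = 1 \iff
\langle x',y' \rangle \ge h \text{ and } \langle x'',y'' \rangle \ge h .
\]
Let $r = \sr(F) \le \sr(f_n \wedge f_n)$, and let
$A(x,y) = \langle u(x),v(y) \rangle$ be given by Theorem~\ref{thm:forster}.

For $|s|,|t| \le 1/2$, define a distribution $\mu_{s,t}$ on pairs $(x,y)$ as
follows. Choose $x$ uniformly and put $y_i = x_iz_i$. Here the $z_i \in \bits$
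are independent of each other and of $x$, with mean $\theta+s$ in the first
block and $\theta+t$ in the second. Note that $\mu_{-\theta,-\theta}$ is the
uniform distribution. Let
\[
Q(s,t) = \E_{\mu_{s,t}}[A(x,y)].
\]

\medskip\noindent\textbf{$Q$ has nearly the sign pattern of $\AND$.}
Suppose that $\theta \le |s|,|t| \le 1/2$. Under $\mu_{s,t}$, the quantities
$\langle x',y' \rangle - h$ and $\langle x'',y'' \rangle - h$ have means $sm$
and $tm$. By Theorem~\ref{thm:hoeffding}, $F(x,y) = \sigma(s,t)$ except with
probability at most $2\exp(-n^{1/3}/2)$. Since $F \cdot A = |A| \le 1$
entrywise,
\begin{equation}\label{eq:sign}
\sigma(s,t)\,Q(s,t) \ge \E_{\mu_{s,t}}|A(x,y)| - 4\exp(-n^{1/3}/2).
\end{equation}

\medskip\noindent\textbf{$Q$ is nearly a polynomial of degree $d$.}
Write $x^S = \prod_{i \in S}x_i$, and take the Fourier expansions
$u(x) = \sum_S \hat u(S)\,x^S$ and $v(y) = \sum_T \hat v(T)\,y^T$, whose
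coefficients lie in $\R^r$. The expectation of $x^Sy^T$ is $0$ if $S \ne T$,
and is $\E[z^S]$ if $S = T$. Hence
\[
Q(s,t) = \sum_S \langle \hat u(S), \hat v(S) \rangle\,
(\theta+s)^{|S'|}(\theta+t)^{|S''|},
\]
where $S'$ and $S''$ are the parts of $S$ in the two blocks. Expand this
polynomial as $\sum_{k,\ell}c_{k\ell}s^kt^\ell$. Since $\theta + 1/2 \le 1$,
the Cauchy--Schwarz inequality and Parseval's identity give
\[
\sum_{k,\ell}|c_{k\ell}|\,2^{-k-\ell}
\le \sum_S |\langle \hat u(S), \hat v(S) \rangle|\,(\theta+1/2)^{|S|}
\le \Big(\sum_S \|\hat u(S)\|^2 \cdot \sum_S \|\hat v(S)\|^2\Big)^{1/2} = 1 .
\]
Let $q$ consist of the terms of $Q$ with $k+\ell \le d$. For
$|s|,|t| \le \tau$, it follows that
\begin{equation}\label{eq:tail}
|Q(s,t)-q(s,t)|
\le \sum_{k+\ell>d}|c_{k\ell}|\,2^{-k-\ell}(2\tau)^{k+\ell}
\le (2\tau)^{d+1}.
\end{equation}

\medskip\noindent\textbf{Evaluating at the uniform distribution.}
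Put $\eta = 4\exp(-n^{1/3}/2) + (2\tau)^{d+1}$. By Equations~\eqref{eq:sign}
and~\eqref{eq:tail},
\begin{equation}\label{eq:both}
\sigma(s,t)\,q(s,t) \ge \E_{\mu_{s,t}}|A(x,y)| - \eta
\qquad \text{whenever } \theta \le |s|,|t| \le \tau .
\end{equation}
The right side is at least $-\eta$, so Theorem~\ref{thm:poly} gives
$|q(-\theta,-\theta)| \le 5\eta$. On the other hand, $\mu_{-\theta,-\theta}$ is
uniform, so Equation~\eqref{eq:both} and Theorem~\ref{thm:forster} give
$|q(-\theta,-\theta)| \ge 1/r-\eta$. Therefore $r \ge 1/(6\eta)$. Finally,
\[
(2\tau)^{d+1} \le (4n^{-1/6})^{(\log n)/36} = n^{1/18-(\log n)/216},
\]
and so $6\eta \le n^{1-(\log n)/216}$ for large $n$.
\end{proof}

The matching upper bound is the construction of Beigel, Reingold, and
Spielman~\cite{BRS95}, which builds on Newman~\cite{New64} and was applied to
learning in~\cite{KOS04}. We include the argument.

\begin{claim}\label{claim:upper}
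Intersections of two majorities on $n$ bits, with negated variables allowed,
have dimension complexity $n^{O(\log n)}$.
\end{claim}

\begin{proof}
Define
\[
p(s) = \prod_{k=0}^{\lfloor \log(2n+1) \rfloor}(s+2^k)^2,
\qquad
P(s,t) = p(s)p(t) - p(-s)p(t) - p(s)p(-t) - \tfrac12 .
\]
For $1 \le s \le 2n+1$ we have $p(s) \ge 1$ and $0 \le p(-s) \le p(s)/9$.
Indeed, each ratio $|s-2^k|/(s+2^k)$ is at most $1$, and the one with
$2^k \le s < 2^{k+1}$ is at most $1/3$.

Now let $1 \le |s|,|t| \le 2n+1$. If $s,t > 0$, then
$P(s,t) \ge 7/9 - 1/2 > 0$. If $s < 0$, then $p(s) \le p(-s)$, so
$P(s,t) \le -1/2$. The case $t < 0$ is symmetric. Thus $P$ has sign $\sigma$.
If $L_1$ and $L_2$ are the sums of the inputs to the two majorities, their
intersection is therefore the sign of $P(2L_1+1, 2L_2+1)$. This polynomial has
degree $O(\log n)$, and the polynomials of that degree on $\bits^n$ form a
space of dimension $n^{O(\log n)}$.
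\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $f = f_n$. The matrix $[\langle x,y \rangle + 1/2]_{x,y}$ has the signs of
$f$ and rank at most $n+1$. Every row of $f \wedge f$ is an intersection of two
majorities of Bob's $2n$ bits, some of them negated. So
Theorem~\ref{thm:lower} and Claim~\ref{claim:upper} give
$\sr(f \wedge f) = n^{\Theta(\log n)}$. By Theorem~\ref{thm:ps},
$\UPPcc(f) = O(\log n)$ and $\UPPcc(f \wedge f) = \Theta(\log^2 n)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:learn}]
The upper bound is Claim~\ref{claim:upper}. For the lower bound, let
$k = \lfloor n/4 \rfloor$, and encode Bob's input $y \in \bits^{2k}$ to
$f_k \wedge f_k$ as the string $(y,-y)$, padded to length $n$. Every row of
$f_k \wedge f_k$ is an intersection of two majorities of unnegated bits of this
string. Now apply Theorem~\ref{thm:lower}.
\end{proof}

\section{Proof of Theorem~\ref{thm:poly}}\label{s:poly}

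\begin{proof}
Replacing $q(s,t)$ by $q(\theta s,\theta t)$, we may assume that $\theta = 1$.
We may also assume that $q \ne 0$. We will twice use the estimate
\begin{equation}\label{eq:gauss}
\sum_{a,b \in \Z}8^{-a^2-b^2}
\le \Big(1+2\sum_{a \ge 1}8^{-a}\Big)^2 = \frac{81}{49} < \frac53 .
\end{equation}

Let $W = \max_{k+\ell \le d}|c_{k\ell}|\,8^{k^2+\ell^2}$, let $(i,j)$ attain
the maximum, and put $V = W \cdot 8^{i^2+j^2}$. The four points
$(s,t) = (\pm64^i,\pm64^j)$ lie in the grid, since $i,j \le d$. At each of
them,
\[
|c_{k\ell}s^kt^\ell| \le W \cdot 8^{-k^2-\ell^2+2ik+2j\ell}
= V \cdot 8^{-(k-i)^2-(\ell-j)^2},
\]
with equality for $(k,\ell) = (i,j)$. So the term $c_{ij}s^it^j$ has absolute
value $V$. By Equation~\eqref{eq:gauss}, the absolute values of all the other
terms sum to at most $2V/3$.

The product of $c_{ij}s^it^j$ over the four points is positive, while the
product of $\sigma(s,t)$ over them is $-1$. Hence the two have opposite signs
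at one of the points. At that point,
\[
-\eta \le \sigma(s,t)\,q(s,t) \le -V + 2V/3 = -V/3 .
\]
Thus $W \le V \le 3\eta$, and Equation~\eqref{eq:gauss} gives
$\sum_{k,\ell}|c_{k\ell}| \le W\sum_{k,\ell}8^{-k^2-\ell^2} \le 5\eta$.
\end{proof}

\section{Conclusion}

We have derived the results of~\cite{BMT21} from Forster's theorem and the fact
that a monomial cannot have the sign pattern of $\AND$. The same fact yields
Sherstov's $\Omega(\log n)$ lower bound~\cite{She13} on the threshold degree of
$\MAJ \wedge \MAJ$. For even $n$, symmetrization~\cite{MP69} turns a
sign-representing polynomial of degree $d$ into one in the two input sums, and
Theorem~\ref{thm:poly} with $\theta = 2$ and $\eta = 0$ then forces
$2 \cdot 64^d > n$.

By Claim~\ref{claim:upper}, majorities cannot give a larger separation than the
one in Theorem~\ref{thm:main}. With general halfspaces, Bun and
Juvekar~\cite{BJ26} obtain $\UPPcc(f) = O(\log n)$ and
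$\UPPcc(f \wedge f) = \Omega(\sqrt n)$. They ask whether $\Omega(n)$ is
possible.

\appendix

\section{Forster's Theorem}\label{app}

For the reader's convenience, we recall the standard variational proof of
Theorem~\ref{thm:forster} (cf.~\cite{Bar98, For02}). Nothing in this appendix
is new.

Choose $a_x, b_y \in \R^r$ with $\langle a_x,b_y \rangle F(x,y) > 0$ for all
$x,y$, and note that $|X| \ge r$. After a small perturbation, any $r$ of the
$a_x$ are linearly independent. For any invertible matrix $T$, the unit vectors
\[
u(x) = \frac{Ta_x}{\|Ta_x\|}, \qquad
v(y) = \frac{(T^{-1})^{\top}b_y}{\|(T^{-1})^{\top}b_y\|}
\]
have inner products with the same signs as before. It suffices to find $T$ with
$\E_x[u(x)u(x)^\top] = I/r$, because then
$\E\,|\langle u(x),v(y) \rangle| \ge \E\,\langle u(x),v(y) \rangle^2 = 1/r$.

If $|X| = r$, let $T$ send the $a_x$ to the standard basis. Otherwise, minimize
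$\Phi(T) = \prod_x \|Ta_x\|$ subject to $\det T = 1$. To see that the minimum
is attained, note that by Hadamard's inequality the $r$ smallest factors have
product at least some $c > 0$ that does not depend on $T$. Each remaining
factor is therefore at least $c^{1/r}$. The largest factor is
$\Omega(\|T\|)$, since the $a_x$ span $\R^r$. Hence $\Phi(T) \to \infty$ as
$\|T\| \to \infty$.

Let $T$ be a minimizer, and let $H$ be any matrix of trace zero. Since
$\det(e^{\varepsilon H}T) = 1$ for all $\varepsilon$,
\[
0 = \frac{\mathrm d}{\mathrm d\varepsilon}\Big|_{\varepsilon=0}
\ln\Phi(e^{\varepsilon H}T)
= \sum_x \langle u(x),Hu(x) \rangle
= \operatorname{tr}\Big(H\sum_x u(x)u(x)^\top\Big).
\]
So $\E_x[u(x)u(x)^\top]$ is a multiple of the identity. Its trace is $1$, and
therefore it equals $I/r$. \qed

\end{document}
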